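\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textbf{Compatibility of permutation limits\\ at arbitrary sets of scales}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
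\noindent
Bevan showed that the limits of a sequence of permutations can be prescribed freely at countably many scales that are totally ordered by domination. We remove both hypotheses, giving a necessary and sufficient condition for limits at an arbitrary set of scales to occur together. The proof rests on a gluing theorem whose error term has optimal order. We also determine the open sets of exponents $\alpha$ on which a permutation and its inverse can be prescribed independently at the scales $n^\alpha$.
\end{abstract}

\section{Introduction}

This paper is about how the pattern densities of a permutation at one scale constrain those at other scales. Write $S_n$ for the set of permutations of $[n]$. If $\sigma\in S_n$ and $K\subseteq[n]$, then $\sigma(K)$ is the pattern formed by the entries of $\sigma$ in the positions $K$. The \emph{width} of $K$ is $\max K-\min K+1$.

Let $\pi\in S_k$ with $2\le k\le n$, let $f>0$, and put $f_k=\min(n,\max(k,\floor f))$. The \emph{density of $\pi$ in $\sigma$ at scale $f$} is
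\[
\rho_f(\pi,\sigma)=\bbP[\sigma(K)=\pi],
\]
where $K$ is uniform among the $k$-subsets of $[n]$ of width at most $f_k$. For $k>n$ the density is~$0$. Let $\rho_f(\sigma)$ be the vector of these densities, over all patterns of length at least two. Thus $\rho_1(\sigma)$ lists the local (consecutive) densities and $\rho_n(\sigma)$ the global ones.

A \emph{scaling function} is a function $f:\bbN\to(0,\infty)$ with $1\ll f\ll n$. Here $f\ll g$, read ``$g$ dominates $f$'', means that $f(n)/g(n)\to0$. By a \emph{scale} we mean a scaling function or one of the two functions $1$ and $n$. Permutations $\sigma_n\in S_n$ \emph{converge to $\Xi$ at scale $f$} if $\rho_{f(n)}(\sigma_n)\to\Xi$ coordinatewise.

Borga and Penaguiao~\cite{BP} proved that the local and global limits of a sequence can be chosen independently. An instance of this had been observed in~\cite{BevanInv}. Bevan~\cite{Bevan} introduced convergence at intermediate scales. His main theorem is that any limits, assigned to a countable set of scaling functions totally ordered by domination, are attained by a single sequence, together with any local and global limits. He also showed that the limits of the inverse sequence at these scales can be prescribed at the same time. We know of no stronger independence result.

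Our main result (Theorem~\ref{thmMain}) characterises the attainable assignments of limits for \emph{every} set of scales and every infinite set of lengths. A limit at scale $f$ determines the limit at scale $cf$ for each constant $c<1$. Roughly speaking, the theorem says that this relation, imposed on pairs of scales with suitable uniformity, is the only constraint. It has the following consequences for sequences containing one permutation of each length.
\begin{itemize}
\item A countable set of scaling functions admits every assignment of limits if and only if $|\log(f/g)|\to\infty$ for all distinct members $f$ and $g$. For any countable set, we list all the constraints (Corollary~\ref{corCountable}).
\item There is an explicit description of the limits attainable at all the scales $sn^\alpha$ at once (Theorem~\ref{thmMonomial}). In particular, scale-invariant limits $\Xi_\alpha$ can be attained at the scales $n^\alpha$, $0<\alpha<1$, if and only if $\alpha\mapsto\Xi_\alpha$ is of Baire class one.
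\item There is a chain of continuum many scales on which every Baire class one assignment of arbitrary limits is attainable. Whether some uncountable set of scales admits \emph{all} assignments is independent of ZFC (Theorem~\ref{thmQ}).
\end{itemize}
For a permutation and its inverse there is a further obstruction, which countably many scales cannot detect. For example, the two can be prescribed independently at the scales $n^\alpha$ with $\alpha<a$ and $n^\beta$ with $\beta<b$, respectively, exactly when $a+b\le1$. Theorem~\ref{thm2D} gives the condition for any two open sets of exponents.

Our constructions develop the substitutions used in~\cite{BP,Bevan} and the box product of~\cite{Bevan}. They are also related to the splicing of measures along dyadic scales in fractal geometry~\cite{Hochman,KSS}. Substitution gives no control near the scale at which one component takes over from the next, so it needs gaps between the prescribed scales. We let that scale vary randomly with position. Only a small part of the permutation is then in transition at any one scale, and no gaps are needed.

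Section~\ref{sectNotions} describes how limits at comparable scales are related. Section~\ref{sectGluing} contains the gluing theorem and shows that its error term is optimal. The results listed above are proved in Section~\ref{sectIndependence}.

\section{Notions of convergence}\label{sectNotions}

Logarithms are to base $2$ unless written $\ln$. We measure density vectors with the norm
\[
\|v\|=\sum_{k\ge2}\frac1{2^kk!}\sum_{\pi\in S_k}|v_\pi| .
\]
The vectors with entries in $[0,1]$ form a compact set of diameter less than $1$, on which this norm induces coordinatewise convergence. Constants implied by $O(\cdot)$ are absolute, and those implied by $O_k(\cdot)$ are bounded by a fixed polynomial in $k$. So a bound $O_k(\eta)$ on all coordinates gives a bound $O(\eta)$ on the norm.

\subsection{Sampling at a given scale}

A \emph{$b$-block} is a nonempty set of the form $\{(i-1)b+1,\dots,ib\}\cap[n]$. We say that it has \emph{size} $b$, even if it is truncated at $n$.

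\begin{prop}\label{propSample}
Let $2\le k\le n$ and $1\le f\le n$, and let $K$ be uniform among the $k$-subsets of $[n]$ of width at most $f_k$. Let $u\in[n]$ and $b\in\bbN$.
\begin{enumerate}
\item[(a)] The probability that $u\in K$ is $O_k(1/n)$.
\item[(b)] The probability that $K$ is not contained in a $b$-block is $O_k(f/b)$.
\item[(c)] The probability that two elements of $K$ differ by less than $b$, or that $K$ has width greater than $f_k-2b$, is $O_k(b/f)$.
\item[(d)] If $f\le g\le n$ and $\sigma\in S_n$, then $\|\rho_f(\sigma)-\rho_g(\sigma)\|=O\big(\log(\floor g/\floor f)\big)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $w=f_k$, so that $f/2\le w\le kf$. Up to translation, $K$ has $D=\binom{w-1}{k-1}$ possible shapes, and the number of possible sets is $(n-w)D+\binom wk\ge nD/k$. Hence each set has probability at most $k/(nD)$, and each shape at most $k/D$.

At most $kD$ sets contain $u$, giving (a). At most $wD$ sets satisfy $\min K\le u<\max K$, and there are fewer than $n/b$ boundaries between blocks, giving (b). At most $\binom{w-2}{k-2}\le kD/w$ shapes have a specified width, and the same bound holds for a specified difference between the $i$th and $(i+1)$th elements. Each such event has probability at most $k^2/w$, giving (c). Finally, the sample at scale $f$ is the sample at scale $g$, conditioned on an event that fails with probability at most $k^2(g_k-f_k)/g_k\le k^2\ln(\floor g/\floor f)$.
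\end{proof}

Let $U$ be uniform on $(0,n)$ and $V_1,\dots,V_{k-1}$ uniform on $(0,1)$, all independent. We call
\[
\big\{\ceil U,\ceil{U+fV_1},\dots,\ceil{U+fV_{k-1}}\big\}
\]
the \emph{rooted sample} at scale $f$. It equals any given $k$-subset of $[n]$ of width at most $f$ with probability $(k-1)!/(nf^{k-1})$. If $f\to\infty$ and $n/f\to\infty$, these probabilities sum to $1-o(1)$. The rooted sample is then within total variation distance $o(1)$ of $K$.

\subsection{Scale limits}

A \emph{scale limit} is a limit of vectors $\rho_{f_j}(\sigma_j)$ in which $f_j\to\infty$ and $|\sigma_j|/f_j\to\infty$. On passing to a subsequence with distinct lengths, this is seen to agree with the definition in~\cite{Bevan}. The set $\XX$ of scale limits is closed by a diagonal argument, so it is compact.

Bevan observed that a sequence with the increasing limit at scale $f$ has that limit at scale $cf$ for $c<1$. In fact, every limit at scale $f$ determines the limit at scale $cf$.

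\begin{prop}\label{propZoom}
There is a continuous map $(c,\Xi)\mapsto Z_c\Xi$ from $(0,1]\times\XX$ to $\XX$ with the following property. If $f_j\to\infty$, $|\sigma_j|/f_j\to\infty$ and $\rho_{f_j}(\sigma_j)\to\Xi$, then $\rho_{cf_j}(\sigma_j)\to Z_c\Xi$, locally uniformly in $c$. Moreover, $\|Z_c\Xi-Z_{c'}\Xi\|=O(|\log(c/c')|)$.
\end{prop}
\begin{proof}
Fix $c$ and $\pi\in S_k$, and let $m$ be large. For $\tau\in S_{m+1}$, let $p(\tau)$ be the probability that $\pi$ is formed by the first entry of $\tau$ and a uniformly chosen $k-1$ of the next $\floor{cm}$ entries. The function $P_m(\Xi)=\sum_{\tau\in S_{m+1}}p(\tau)\Xi_\tau$ is continuous.

Take a rooted sample of $m+1$ points at scale $f_j$, and let $B$ be the number of $V_i$ less than $c$. If $B\ge k-1$, keeping the root and a uniformly chosen $k-1$ of the next $B$ points gives a rooted sample at scale $cf_j$. Since $B/\floor{cm}\to1$ in probability, this choice can be coupled with a choice from the next $\floor{cm}$ points so that they differ with probability at most $\eta_m$. Here $\eta_m$ depends only on $m$, $k$ and $c$, and $\eta_m\to0$. Therefore
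\[
\limsup_{j\to\infty}\big|\rho_{cf_j}(\pi,\sigma_j)-P_m(\Xi)\big|\le\eta_m .
\]
It follows that $P_m$ converges uniformly on $\XX$, and that $\rho_{cf_j}(\pi,\sigma_j)$ converges to $\lim_mP_m(\Xi)$. We take this limit as $(Z_c\Xi)_\pi$. The assertions about dependence on $c$ follow from Proposition~\ref{propSample}(d).
\end{proof}

We call $\Xi\in\XX$ \emph{scalable} if $Z_c\Xi=\Xi$ for all $c$. (We check in Section~\ref{sectMain} that this agrees with the usage in~\cite{Bevan}.) The limits $\Xi^+$ and $\Xi^-$ of the increasing and the decreasing permutations are scalable. So is $p\,\Xi^-+(1-p)\,\Xi^+$ for $p\in[0,1]$, as one sees from the direct sum of a decreasing and an increasing permutation. On the other hand, direct sums of decreasing layers of length $\floor f$ give a limit at scale $f$ with $(Z_c\Xi)_{21}=1-c/2$, which is not scalable.

The next proposition is a uniform version of a result of~\cite{Bevan}, and uses the same construction.

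\begin{prop}\label{propTransfer}
If $f$ is a scaling function and $(\Xi_n)$ is any sequence in $\XX$, then there are $\theta_n\in S_n$ with $\rho_{f(n)}(\theta_n)-\Xi_n\to0$.
\end{prop}
\begin{proof}
The functions $\Xi\mapsto\min_{\theta\in S_n}\|\rho_{f(n)}(\theta)-\Xi\|$ are $1$-Lipschitz on the compact set $\XX$, so it is enough to show that they tend to zero pointwise. Choose $\tau\in S_u$ and $g$, with $g$ and $u/g$ large and $\rho_g(\tau)$ close to $\Xi$. Let $d=\floor{f(n)/g}$, and replace each point of $\tau$ by an increasing run of $d$ consecutive values. Let $\theta_n$ be the direct sum of $\floor{n/(du)}$ copies of the result and an increasing remainder.

With probability $1-o(1)$, the root of a rooted sample at scale $dg$ falls in one of the copies. Given this, translating and dividing by $d$ turns it into a rooted sample for $\tau$ at scale $g$. Since $dg\sim f(n)$, we see that $\limsup_n\|\rho_{f(n)}(\theta_n)-\rho_g(\tau)\|$ is as small as we wish when $g$ and $u/g$ are large.
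\end{proof}

\subsection{Orbits, and global and local convergence}

An \emph{orbit} of a scale limit $\Xi$ is a map $\Phi:(0,\infty)\to\XX$ such that
\[
\Phi(1)=\Xi\qquad\text{and}\qquad\Phi(cs)=Z_c\Phi(s)\quad\text{for all $s>0$ and $0<c\le1$.}
\]
Its restriction to $(0,1]$ is determined by $\Xi$. Orbits are uniformly Lipschitz as functions of $\log s$.

The limits at scale $n$ are the density vectors of permutons~\cite{HKMRS}, and the limits at scale $1$ are the local limits of~\cite{Borga}. Each is the limit of a sequence with one permutation of every length~\cite{HKMRS,Bevan}. We give each of these limits a single orbit, as follows.

If $\sigma_n$ converges globally to a permuton $\Gamma$, then its rescaled plot converges weakly to $\Gamma$. Hence $\rho_{sn}(\pi,\sigma_n)$ tends to the probability that $|\pi|$ independent points from $\Gamma$ form $\pi$, given that their horizontal spread is at most $s$. The orbit of the global limit $\Gamma$ is $\Phi(s)=\lim\rho_{sn}(\sigma_n)$.

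For fixed $s$, the density $\rho_s(\pi,\sigma_n)$ is, up to $o(1)$, a fixed linear combination of densities of consecutive patterns. So if $\sigma_n$ converges locally to $\Lambda$, then $\Phi(s)=\lim\rho_s(\sigma_n)$ exists and depends only on $\Lambda$. This is the orbit of the local limit $\Lambda$.

From now on, limits and orbits attached to a scale are of the kind appropriate to that scale. We say that $(\sigma_n)$ \emph{follows} a sequence of orbits $(\Phi_n)$ at scale $f$ if $\rho_{sf(n)}(\sigma_n)-\Phi_n(s)\to0$ locally uniformly in $s\in(0,\infty)$. Equivalently, there are $\eps(n)\in(0,1]$, tending to zero, such that
\begin{equation}\label{eqFollow}
\|\rho_{sf(n)}(\sigma_n)-\Phi_n(s)\|\le\eps(n)\qquad\text{whenever }\eps(n)\le s\le1/\eps(n).
\end{equation}

\begin{prop}\label{propFollow}
Let $f$ be a scale and $\Xi$ a limit, and let $n$ range over an infinite set of lengths.
\begin{enumerate}
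\item[(a)] A sequence converging to $\Xi$ at scale $f$ follows some sequence of orbits of $\Xi$.
\item[(b)] Each sequence of orbits of $\Xi$ is followed at scale $f$ by some permutations $\theta_n\in S_n$.
\end{enumerate}
In particular, every limit has an orbit.
\end{prop}
\begin{proof}
For the scales $1$ and $n$, this follows from the discussion above and Proposition~\ref{propSample}(d). Let $f$ be a scaling function.

(a) By Proposition~\ref{propSample}(d) and the Arzel\`a--Ascoli argument, every subsequence of the maps $s\mapsto\rho_{sf(n)}(\sigma_n)$ has a further subsequence that converges locally uniformly. By Proposition~\ref{propZoom}, the limit is an orbit of $\Xi$. So, in a metric for locally uniform convergence, the distance from these maps to the set of orbits of $\Xi$ tends to zero.

(b) Fix $L\ge1$, and use Proposition~\ref{propTransfer} to find $\theta_n$ with $\rho_{Lf(n)}(\theta_n)-\Phi_n(L)\to0$. Along any subsequence on which $\Phi_n(L)$ has a limit $\Xi'$, both $\rho_{sf(n)}(\theta_n)$ and $\Phi_n(s)$ tend to $Z_{s/L}\Xi'$, uniformly on $[1/L,L]$. By compactness, their difference tends to zero uniformly on $[1/L,L]$ along the whole sequence. Now let $L$ grow slowly with $n$.
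\end{proof}

\section{Gluing permutations}\label{sectGluing}

The results of this section concern permutations of a single length. We show that permutations that behave well on overlapping ranges of scales can be combined into one that behaves well on all of them (Theorem~\ref{thmGlue}). The ranges may have different lengths, which is needed for the main theorem. We then show that the error incurred has the best possible order (Theorem~\ref{thmHelly}).

\begin{thm}\label{thmGlue}
There is an absolute constant $C$ for which the following holds. Let $h=\log n$, let $r:[0,h]\to[0,\infty)$ be $1$-Lipschitz, and let $\theta^y\in S_n$ for each $y\in[0,h]$. Then there is $\sigma\in S_n$ such that, for every $x\in[0,h]$ with $r(x)>0$, the vector $\rho_{2^x}(\sigma)$ is within $C/r(x)$ of the convex hull of
\[
\big\{\rho_{2^x}(\theta^y)\::\:y\in[0,h],\ |y-x|\le r(x)/2\big\}.
\]
\end{thm}
\begin{proof}
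Taking $C\ge100$, we need only establish the conclusion where $r(x)\ge100$.

\medskip\noindent\textbf{Bands.}
Put $t_0=0$. Given $t_{j-1}$, let $\ell_j=1+\floor{r(t_{j-1})/20}$. If $t_{j-1}+2\ell_j\le h$, put $t_j=t_{j-1}+\ell_j$ and continue. Otherwise stop, and put $R=j-1$. For $j\in[R]$, \emph{band} $j$ is $[t_{j-1},t_j)$, and band $R+1$ is $[t_R,h]$. In all cases, band $j$ has length at most $2\ell_j$.

If band $j$ is at distance at most $r(x)/2$ from $x$, then $|r(t_{j-1})-r(x)|\le r(x)/2+2\ell_j$. When $r(x)\ge100$, substituting this in the definition of $\ell_j$ gives
\begin{equation}\label{eqBand}
r(x)/100\le\ell_j\le r(x)/10 .
\end{equation}
If $R=0$, this shows that $\sigma=\theta^0$ works. So assume that $R\ge1$, and write $\theta_j=\theta^{t_j}$.

\medskip\noindent\textbf{A random permutation.}
Let $\PP_0$ be the partition of $[n]$ into singletons, and let $\PP_{R+1}=\{[n]\}$. For each $j\in[R]$ and each $2^{t_j}$-block $J$, choose an integer $s$ uniformly from band $j$, and divide $J$ into $2^s$-blocks. These are the \emph{cells} of a partition $\PP_j$, and each partition refines the next. In every cell $B$ of $\PP_0,\dots,\PP_R$, choose a uniformly random \emph{representative} $z_B$. All choices are made independently.

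Given distinct $u,v\in[n]$, take the largest $j$ for which they lie in different cells $B\ni u$ and $B'\ni v$ of $\PP_j$. Declare that $\sigma(u)<\sigma(v)$ if and only if $\theta_j(z_B)<\theta_j(z_{B'})$. This is a lexicographic order, so it defines a permutation $\sigma\in S_n$.

\medskip\noindent\textbf{Expected densities.}
Fix $x$ with $r(x)\ge100$, and $\pi\in S_k$ with $2\le k\le n$. Let $f=2^x$, and let $K$ be a uniform $k$-set of width at most $f_k$, independent of the construction.

For $0\le j\le R$, let $\GG_j$ consist of the $k$-sets that lie in one cell of $\PP_{j+1}$ and meet $k$ different cells of $\PP_j$ whose union has width at most $f_k$. These families are disjoint. If $\GG_j$ contains one transversal of $k$ given cells of $\PP_j$, then it contains them all. On each of them, $\sigma$ has the pattern that $\theta_j$ has on the representatives, which form a uniformly random transversal. Conditioning on the partitions, we obtain
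\begin{equation}\label{eqTransversal}
\bbP[K\in\GG_j,\ \sigma(K)=\pi]=\bbP[K\in\GG_j,\ \theta_j(K)=\pi].
\end{equation}
Let $T$ be the number of $j\in[R]$ for which the cell of $\PP_j$ containing $\min K$ has size at most $f$. The sizes of the cells containing a point have the same joint distribution for every point, so $T$ is independent of $K$. Summing~\eqref{eqTransversal} over $j$ gives
\begin{equation}\label{eqMean}
\Big|\bbE\,\rho_f(\pi,\sigma)-\sum_j\bbP[T=j]\,\rho_f(\pi,\theta_j)\Big|\le2\,\bbP[K\notin\GG_T].
\end{equation}
Also, $t_T$ is an endpoint of the band containing $x$, so $|t_T-x|\le r(x)/5$ by~\eqref{eqBand}.

Call a size $b=2^s$ \emph{bad} for $K$ in either of the following cases:
\begin{itemize}
\item $b>f$, and $K$ is not contained in a $b$-block;
\item $b\le f$, and either two elements of $K$ differ by less than $b$ or the width of $K$ exceeds $f_k-2b$.
\end{itemize}
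Suppose that no cell of $\PP_1,\dots,\PP_R$ meeting $K$ has a bad size. Then any of these cells of size greater than $f$ contains $K$. So $K$ lies in one cell of $\PP_{T+1}$ and, if $T\ge1$, all cells of $\PP_T$ meeting $K$ have size at most $f$. As the largest of their sizes is not bad, there are $k$ of these cells and their union has width at most $f_k$. This last statement is trivial if $T=0$. Hence $K\in\GG_T$.

By Proposition~\ref{propSample}, the size $2^s$ is bad with probability $O_k(2^{-|s-x|})$. If $|s-x|\le r(x)/2$, then by~\eqref{eqBand} a given $K$ meets a cell of $\PP_1,\dots,\PP_R$ of size $2^s$ with probability at most $100k/r(x)$. Summing over $s$,
\[
\bbP[K\notin\GG_T]=O_k\big(1/r(x)+2^{-r(x)/2}\big)=O_k(1/r(x)).
\]
The weights $\bbP[T=j]$ do not depend on $\pi$. So, by~\eqref{eqMean}, $\bbE\,\rho_f(\sigma)$ is within $O(1/r(x))$ of the required convex hull.

\medskip\noindent\textbf{Fluctuations.}
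Now let $x\in[0,h]$ be arbitrary, and put $f=2^x$ and $d(x)=h-\min(x,t_R)$. Note that $d(x)\ge\ell_R\ge1$.

Regard the choices made for $\PP_j$ inside one $2^{t_j}$-block $J$, including the representatives, as a single random variable. Write $a=2^{t_{j-1}}$. Changing this variable can alter $\sigma(K)$ only if $K$ meets $J$ and is not contained in an $a$-block. So it changes $\rho_f(\pi,\sigma)$ by at most the probability $c_J$ of this event. The stopping rule gives $2^{t_j}\le\sqrt{an}$. Hence, by Proposition~\ref{propSample}, for each $j$ we have
\[
\max_Jc_J=O_k\big(\sqrt{a/n}\big)\qquad\text{and}\qquad\sum_Jc_J=O_k\big(\min(1,f/a)\big).
\]
By the Efron--Stein inequality~\cite[Chapter 3]{BLM}, the variance of $\rho_f(\pi,\sigma)$ is at most $\sum_j\sum_Jc_J^2$. The values of $a$ are distinct powers of two less than $2^{t_R}$, so this sum is $O_k(2^{-d(x)/2})$. Thus $\Delta(x)=\|\rho_{2^x}(\sigma)-\bbE\,\rho_{2^x}(\sigma)\|$ satisfies
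\[
\bbE\,\Delta(x)=O(2^{-d(x)/4}).
\]

For $d\in\bbN$, the points $x$ with $\floor{d(x)}=d$ lie in $[h-d-1,h]$. By Proposition~\ref{propSample}(d), we can select a set $E_d$ of $O(d^2)$ of them so that each such $x$ has some $y\in E_d$ with $\|\rho_{2^x}(\tau)-\rho_{2^y}(\tau)\|=O(1/d)$ for all $\tau\in S_n$. The random variable $\sum_dd\sum_{y\in E_d}\Delta(y)$ has expectation $O\big(\sum_dd^32^{-d/4}\big)=O(1)$. Fix an outcome in which it is at most its expectation. Then $\Delta(x)=O(1/d(x))$ for all $x$.

Finally, $d(x)\ge\ell_j$ if $x$ lies in band $j\le R$, and $d(x)\ge\ell_R$ if $x$ lies in band $R+1$. Suppose that $r(x)\ge100$. In the second case band $R$ is within $r(x)/5$ of $x$, so in both cases~\eqref{eqBand} gives $d(x)\ge r(x)/100$. Hence $\Delta(x)=O(1/r(x))$, as required.
\end{proof}

The lower bound comes from an identity saying that $213$ and $231$ are equally common on average over all scales.

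\begin{prop}\label{propBalance}
Let $\psi(v)=v_{213}-v_{231}$. For every $\sigma\in S_n$, we have $\sum_{f=3}^n\psi(\rho_f(\sigma))/f=O(1)$.
\end{prop}
\begin{proof}
Let $I_d\le n$ be the number of $i$ with $\sigma(i)>\sigma(i+d)$. Consider the $\binom{f-1}2(n-2f/3)$ triples $u<v<w$ of width at most $f$. The number forming $213$, minus the number forming $231$, equals the number with $\sigma(u)>\sigma(v)$ minus the number with $\sigma(u)>\sigma(w)$. A pair at distance $d<f$ occurs as $(u,w)$ in $d-1$ triples. Unless it is within $f$ of the right end, it occurs as $(u,v)$ in $f-1-d$ triples. Therefore
\[
\psi(\rho_f(\sigma))=\frac2{nf^2}\sum_{d<f}(f-2d)I_d+O\Big(\frac1f+\frac fn\Big).
\]
The error terms contribute $O(1)$ to the sum in the statement. On $[d,\infty)$, the function $(f-2d)/f^3$ has integral $0$ and total variation $O(1/d^2)$. So its sum over the integers $f$ with $\max(d,2)<f\le n$ is $O(1/d^2+1/n)$. Summing over $d$ completes the proof.
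\end{proof}

\begin{thm}\label{thmHelly}
Let $L\ge2$, and let $\CC_f$ be a convex set of vectors for each $f\in[1,n]$. Suppose that for every $a\in[1,n]$ some $\theta\in S_n$ has $\rho_f(\theta)\in\CC_f$ for all $f\in[a/L,aL]\cap[1,n]$. Then some $\sigma\in S_n$ has $\rho_f(\sigma)$ within $O(1/\log L)$ of $\CC_f$ for all $f\in[1,n]$.

For each $L\ge2$ and all large $n$, this bound is best possible up to an absolute constant factor.
\end{thm}
\begin{proof}
The first statement is Theorem~\ref{thmGlue} with $r$ constant and equal to $2\log L$.

For the second, let $m=\ceil{2\log L}+1$. Let $\CC_f=\{v:\psi(v)\ge1/(40m)\}$ for $f$ in the interval $I=[\log n,n/\log n]$, and impose no condition elsewhere. As $f$ ranges over $I\cap[a/L,aL]$, the number $b=2^{\floor{\log f}}$ takes at most $m$ values. Let $\theta\in S_n$ be a direct sum of decreasing layers that includes $\floor{n/(mb)}$ consecutive layers of length $b$ for each of these values. Then $\theta$ avoids $231$. Two points in the second half of a layer and one in the first half of the next form a $213$. This gives $(1-o(1))nb^2/(16m)$ occurrences of width at most $b$, among at most $2nb^2$ triples of width at most $f$. So $\rho_f(\theta)\in\CC_f$ when $n$ is large, and the hypothesis holds.

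For any $\sigma\in S_n$, Proposition~\ref{propBalance} shows that the sum of $\psi(\rho_f(\sigma))/f$ over the integers $f\in I$ is $O(\log\log n)$. Hence $\psi(\rho_f(\sigma))\le o(1)$ for some $f\in I$. Since $|\psi(v)|\le48\|v\|$, the distance from $\rho_f(\sigma)$ to $\CC_f$ is at least $1/(2000m)$ for large $n$.
\end{proof}

\section{Independence of limits}\label{sectIndependence}

We first prove the general criterion, and then make it explicit for countable sets of scales and for powers of $n$. After discussing uncountable independent sets and two examples, we turn to limits in two directions.

\subsection{Arbitrary sets of scales}\label{sectMain}

Let $\NN\subseteq\bbN$ be infinite. An assignment of limits $(\Xi_f)_{f\in\FF}$ to a set of scales $\FF$ is \emph{attainable along $\NN$} if some permutations $\sigma_n\in S_n$, $n\in\NN$, converge to $\Xi_f$ at scale $f$ for every $f\in\FF$. The set $\FF$ is \emph{independent along $\NN$} if every assignment is attainable along $\NN$. When $\NN$ is not mentioned, it is $\bbN$. In the main theorem of~\cite{Bevan}, the set of lengths is produced by the construction.

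\begin{thm}\label{thmMain}
Let $\FF$ be any set of scales, possibly including $1$ and $n$. An assignment $(\Xi_f)_{f\in\FF}$ is attainable along $\NN$ if and only if, for each $f\in\FF$, there are orbits $\Phi_{f,n}$ of $\Xi_f$ and numbers $\eps_f(n)\in(0,1]$ tending to zero, such that for all $f,g\in\FF$ and $n\in\NN$,
\begin{equation}\label{eqStar}
\eps_f(n)<\frac{g(n)}{f(n)}<\frac1{\eps_f(n)}
\quad\Longrightarrow\quad
\Big\|\Phi_{f,n}\Big(\frac{g(n)}{f(n)}\Big)-\Xi_g\Big\|\le\eps_f(n)+\eps_g(n).
\end{equation}
\end{thm}
\begin{proof}
\textbf{Necessity.}
Suppose that $(\sigma_n)$ attains the assignment. By Proposition~\ref{propFollow}(a), we can choose $\Phi_{f,n}$ and $\eps_f(n)$ satisfying~\eqref{eqFollow} for each $f$. Under the hypothesis of~\eqref{eqStar}, the vector $\rho_{g(n)}(\sigma_n)$ is within $\eps_f(n)$ of $\Phi_{f,n}(g(n)/f(n))$, and within $\eps_g(n)$ of $\Phi_{g,n}(1)=\Xi_g$.

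\medskip\noindent\textbf{Sufficiency.}
By Proposition~\ref{propFollow}(b), there are $\theta_{f,n}\in S_n$ following $(\Phi_{f,n})$ at scale $f$. Both~\eqref{eqFollow} and~\eqref{eqStar} remain true when the numbers $\eps$ are increased. So we may assume that $\theta_{f,n}$ satisfies~\eqref{eqFollow} with $\eps_f(n)$, and that $\eps_f(n)\ge1/n$.

Fix $n$, and omit it from the notation $f(n)$ and $\eps_f(n)$. For $y\in[0,\log n]$, let
\[
r_f(y)=\max\big(0,\ \log(1/\eps_f)-|y-\log f|\big)\qquad\text{and}\qquad r(y)=\sup_{f\in\FF}r_f(y).
\]
Then $r$ is finite and $1$-Lipschitz. For each $y$, choose $f\in\FF$ with $r_f(y)\ge r(y)/2$, and put $\theta^y=\theta_{f,n}$. Let $\sigma_n$ be given by Theorem~\ref{thmGlue}, applied with the function $r/2$.

Fix $g\in\FF$, and let $n$ be so large that $\eps_g<1$ and $x=\log g$ lies in $[0,\log n]$. Then $r(x)\ge\log(1/\eps_g)>0$. Suppose that $|y-x|\le r(x)/4$, and let $f$ be the scale chosen for $y$. We have $r_f(y)\ge r(y)/2\ge3r(x)/8$, and so $r_f(x)\ge r(x)/8$. It follows that $\eps_f<g/f<1/\eps_f$ and $\eps_f\le\eps_g^{1/8}$. By~\eqref{eqFollow} and~\eqref{eqStar},
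\[
\|\rho_g(\theta^y)-\Xi_g\|\le2\eps_f+\eps_g\le3\eps_g^{1/8}.
\]
Since balls are convex, Theorem~\ref{thmGlue} gives
\[
\|\rho_g(\sigma_n)-\Xi_g\|\le3\eps_g^{1/8}+\frac{2C}{\log(1/\eps_g)},
\]
which tends to zero as $n\to\infty$.
\end{proof}

If $\Xi$ is fixed by every $Z_c$, then constant orbits satisfy~\eqref{eqStar}, so one sequence converges to $\Xi$ for all scaling functions. The converse follows from Proposition~\ref{propZoom}. Our scalable limits are therefore those of~\cite{Bevan}.

Call a set of scaling functions \emph{confined} if there is a function $a(n)\to\infty$ such that each member $f$ satisfies $a(n)\le f(n)\le n/a(n)$ for all large $n$, depending on $f$. Countable sets are confined, by diagonalisation. So is the set of all functions $n^{\alpha+o(1)}$ with $0<\alpha<1$.

\begin{cor}\label{corEnds}
An assignment to a confined set that is attainable along $\NN$ remains so when any global limit and any local limit are added to it.
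\end{cor}
\begin{proof}
We may assume that $1\le a(n)\le n$. Use $\eps=1/a(n)$ for the scales $1$ and $n$. Increase every other $\eps_f(n)$ so that it is at least $1/a(n)$, and equals $1$ when $f(n)\notin[a(n),n/a(n)]$. For each new pair of distinct scales, either the hypothesis of~\eqref{eqStar} fails or its right-hand side exceeds~$1$.
\end{proof}

Global and local limits can thus be added freely in the results below, and we do not repeat this.

\begin{cor}\label{corCountable}
Let $\FF$ be a countable set of scaling functions. An assignment is attainable along $\NN$ if and only if $\Xi_g=Z_c\Xi_f$ whenever $f,g\in\FF$ and $c\in(0,1]$ is a subsequential limit of $(g(n)/f(n))_{n\in\NN}$. Hence $\FF$ is independent along $\NN$ if and only if $|\log(f(n)/g(n))|\to\infty$ along $\NN$ for all distinct $f,g\in\FF$.
\end{cor}
\begin{proof}
The condition is necessary by Proposition~\ref{propZoom}. For sufficiency, by diagonalisation it is enough to show, for finite $\FF$, that
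\[
\min_{\sigma\in S_n}\max_{f\in\FF}\|\rho_{f(n)}(\sigma)-\Xi_f\|\to0 .
\]
By a subsequence argument, we may assume that all ratios $g(n)/f(n)$ converge in $[0,\infty]$. Group together the scales whose ratios have finite positive limits. In each group, choose $f^*$ so that $c_f=\lim f(n)/f^*(n)\le1$ for all members $f$, and choose an orbit $\Phi$ of $\Xi_{f^*}$. Then $\Phi_{f,n}(s)=\Phi(c_fs)$ is an orbit of $\Xi_f$, and $\Phi_{f,n}(g(n)/f(n))\to\Xi_g$ for $f,g$ in the same group. So~\eqref{eqStar} holds with a common $\eps(n)$ tending to zero slowly enough.

The last statement follows because $\Xi^+$ and $\Xi^-$ are distinct scalable limits.
\end{proof}

\subsection{Powers of $n$}

In this subsection, sequences contain a permutation of every length.

\begin{thm}\label{thmMonomial}
Let $A\subseteq(0,1)$, and assign a scale limit $\Phi_\alpha(s)$ to the scale $sn^\alpha$ for each $\alpha\in A$ and $s>0$. The assignment is attainable if and only if each $\Phi_\alpha$ is an orbit and, for every $m\in\bbN$, there is a function $\delta_m:A\to(0,\infty)$ such that
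\begin{equation}\label{eqMonomial}
\|\Phi_\alpha(s)-\Phi_\beta(t)\|\le1/m\qquad\text{for all $s\le m$ and $t\ge1/m$,}
\end{equation}
whenever $\alpha,\beta\in A$ and $0<\alpha-\beta<\min(\delta_m(\alpha),\delta_m(\beta))$.
\end{thm}
\begin{proof}
\textbf{Necessity.}
Let $(\sigma_n)$ attain the assignment. By Proposition~\ref{propZoom}, each $\Phi_\alpha$ is an orbit and the convergence is locally uniform in $s$. Fix $m$ and $\eps\in(0,1)$. Since $\XX$ is compact, there is $L_\alpha\ge m$ such that $\Phi_\alpha([1/L_\alpha,m])$ is $\eps$-dense in $\Phi_\alpha((0,m])$, and $\Phi_\alpha([1/m,L_\alpha])$ is $\eps$-dense in $\Phi_\alpha([1/m,\infty))$. Choose $N_\alpha\ge3$ so that
\[
\|\rho_{sn^\alpha}(\sigma_n)-\Phi_\alpha(s)\|\le\eps\qquad\text{for $n\ge N_\alpha$ and $1/(3L_\alpha)\le s\le3L_\alpha$,}
\]
and put $\delta(\alpha)=\eps/\ln N_\alpha$.

Suppose that $0<\alpha-\beta<\min(\delta(\alpha),\delta(\beta))$. For $n\ge\max(N_\alpha,N_\beta)$, the numbers $(\alpha-\beta)\ln n$ start below $\eps$ and increase to infinity in steps smaller than $\eps$. So, given $s\in[1/L_\alpha,m]$, there is such an $n$ for which $s'=mn^{\beta-\alpha}$ lies in $[e^{-\eps}s,s]$. As $s'n^\alpha=mn^\beta$, we get $\|\Phi_\alpha(s')-\Phi_\beta(m)\|\le2\eps$. By the Lipschitz property of orbits and the choice of $L_\alpha$,
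\begin{equation}\label{eqDown}
\|\Phi_\alpha(s)-\Phi_\beta(m)\|=O(\eps)\qquad\text{for all }s\le m.
\end{equation}
The same argument at the scale $n^\alpha/m$ gives $\|\Phi_\alpha(1/m)-\Phi_\beta(t)\|=O(\eps)$ for all $t\ge1/m$. Combining this with~\eqref{eqDown} at $s$ and at $1/m$ gives~\eqref{eqMonomial}, if $\eps$ is small enough.

\medskip\noindent\textbf{Sufficiency.}
We may assume that $\delta_m$ is non-increasing in $m$. Let $m_\alpha=m_\alpha(n)$ be the largest $m\le\ln n$ with $\delta_m(\alpha)>2\ln\ln n/\ln n$. For each $\alpha$, this exists for large $n$ and tends to infinity. For $f=sn^\alpha$, put $\Phi_{f,n}(v)=\Phi_\alpha(sv)$. Put $\eps_f(n)=m_\alpha^{-1/2}$ if $m_\alpha$ exists and is at least $\max(s^2,s^{-2})$, and $\eps_f(n)=1$ otherwise.

We verify~\eqref{eqStar} for $g=tn^\beta$. We may assume that its hypothesis holds, that $\eps_f,\eps_g<1$, and that $\alpha\ne\beta$. Let $u=sg(n)/f(n)=tn^{\beta-\alpha}$. Then $u\in[1/m_\alpha,m_\alpha]$ and $t\in[1/m_\beta,m_\beta]$. So, with $m=\min(m_\alpha,m_\beta)$,
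\[
|\alpha-\beta|\le2\ln\ln n/\ln n<\min(\delta_m(\alpha),\delta_m(\beta)).
\]
One of $u$ and $t$ lies in $[1/m,m]$. If $\alpha>\beta$, then $u<t$, so $u\le m$ and $t\ge1/m$. If $\alpha<\beta$, the same holds with $u$ and $t$ exchanged. In either case, \eqref{eqMonomial} gives $\|\Phi_\alpha(u)-\Phi_\beta(t)\|\le1/m\le\eps_f+\eps_g$.
\end{proof}

Say that a map $\alpha\mapsto\Xi_\alpha$ on $A\subseteq(0,1)$ satisfies the \emph{gauge condition} if, for every $m$, there is $\delta_m:A\to(0,\infty)$ such that
\[
\|\Xi_\alpha-\Xi_\beta\|\le1/m\qquad\text{whenever }|\alpha-\beta|<\min(\delta_m(\alpha),\delta_m(\beta)).
\]
Lee, Tang and Zhao~\cite{LTZ} proved that a real function on a complete separable metric space satisfies the corresponding condition if and only if it is of \emph{Baire class one}, that is, a pointwise limit of continuous functions. The condition depends only on the topology of the domain, and can be checked one coordinate at a time. So, for $A=(0,1)$, it says that every coordinate of $\alpha\mapsto\Xi_\alpha$ is of Baire class one. We then say that the map is of Baire class one.

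\begin{cor}\label{corPowers}
Assign a scale limit $\Xi_\alpha$ to the scale $n^\alpha$ for each $\alpha\in A\subseteq(0,1)$.
\begin{enumerate}
\item[(a)] If the assignment is attainable, then it satisfies the gauge condition, and $\Xi_\alpha$ is scalable for all but countably many $\alpha$.
\item[(b)] If every $\Xi_\alpha$ is scalable, then the assignment is attainable if and only if it satisfies the gauge condition.
\item[(c)] The set $\{n^\alpha:\alpha\in A\}$ is independent if and only if $A$ is countable.
\end{enumerate}
\end{cor}
\begin{proof}
The proof of~\eqref{eqDown} with $m=1$ uses only the scales $cn^\alpha$ with $c\le1$, where convergence is supplied by Proposition~\ref{propZoom}. So, for each $\eps>0$, there is a positive function $\delta$ such that $\|Z_c\Xi_\alpha-\Xi_\beta\|\le\eps$ for all $c\le1$, whenever $0<\alpha-\beta<\min(\delta(\alpha),\delta(\beta))$. Taking $c=1$ gives the gauge condition. It also follows that any two points $\alpha$ with $\sup_c\|Z_c\Xi_\alpha-\Xi_\alpha\|>2\eps$ and $\delta(\alpha)>1/i$ are more than $1/i$ apart, so there are finitely many of them. Taking the union over $i\in\bbN$ and rational $\eps$ proves~(a).

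Part (b) follows from (a) and Theorem~\ref{thmMonomial} with constant orbits. Part (c) follows from (a) and Corollary~\ref{corCountable}, since some scale limits are not scalable.
\end{proof}

\subsection{Uncountable independent sets}

The restriction to scalable limits disappears if the powers of $n$ are rounded. For $\alpha\in(0,1)$, let
\[
f_\alpha(n)=\exp\big(\sqrt{\ln n}\,\floor{\alpha\sqrt{\ln n}}\big)=n^{\alpha+o(1)}.
\]
These functions are totally ordered by domination. Recall that a \emph{Q-set} is an uncountable set of reals all of whose subsets are relatively $F_\sigma$. The existence of a Q-set is independent of ZFC; see~\cite{FM}. By counting, there is none under the continuum hypothesis.

\begin{thm}\label{thmQ}
\leavevmode
\begin{enumerate}
\item[(a)] Let $A\subseteq(0,1)$. Every map $A\to\XX$ satisfying the gauge condition is attainable at the scales $f_\alpha$, $\alpha\in A$. In particular, this holds for every map $(0,1)\to\XX$ of Baire class one.
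\item[(b)] There is an uncountable independent set of scaling functions if and only if there is a Q-set. This remains true if the set of lengths may depend on the assignment.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Take $\delta_m$ non-increasing in $m$. Let $m_\alpha$ be the largest $m\le\sqrt{\ln n}$ with $\delta_m(\alpha)>1/\sqrt{\ln n}$, or $1$ if there is none. Use $\eps_{f_\alpha}(n)=1/m_\alpha$ and any orbits. The hypothesis of~\eqref{eqStar} forces $f_\alpha(n)=f_\beta(n)$, and hence $|\alpha-\beta|<1/\sqrt{\ln n}$. Then $\|\Xi_\alpha-\Xi_\beta\|\le1/\min(m_\alpha,m_\beta)$, as required.

(b) Let $A\subseteq(0,1)$ be a Q-set. By (a), it is enough to show that every map $A\to\XX$ satisfies the gauge condition. Partition $\XX$ into finitely many sets of diameter at most $1/m$. Their preimages are relatively $F_\sigma$, so $A$ is covered by relatively closed sets $F_1,F_2,\dots$, each with image of diameter at most $1/m$. Let $i(\alpha)$ be the least $i$ with $\alpha\in F_i$, and choose $\delta_m(\alpha)>0$ smaller than the distance from $\alpha$ to each earlier $F_i$. Then $|\alpha-\beta|<\min(\delta_m(\alpha),\delta_m(\beta))$ implies that $i(\alpha)=i(\beta)$.

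Conversely, let $\FF$ be uncountable, and suppose that every assignment is attainable along some set of lengths. Define $z:\FF\to\bbN^\bbN$ by $z(f)_n=\max(1,\floor{f(n)})$. Given $E\subseteq\FF$, let $(\sigma_n)_{n\in\NN}$ attain $\Xi^-$ on $E$ and $\Xi^+$ on $\FF\setminus E$. Then $E$ is the preimage under $z$ of the $F_\sigma$ set
\[
\big\{w\in\bbN^\bbN:\rho_{w_n}(21,\sigma_n)>\tfrac12\text{ for all large }n\in\NN\big\}.
\]
So $z$ is injective, and every subset of its image is relatively $F_\sigma$. Since $\bbN^\bbN$ is homeomorphic to the irrationals, we obtain a Q-set.
\end{proof}

\subsection{Examples}

\begin{example}
Let $p:(0,1)\to[0,1]$ be of Baire class one. By Corollary~\ref{corPowers}(b), applied to $p(\alpha)\,\Xi^-+(1-p(\alpha))\,\Xi^+$, there are $\sigma_n\in S_n$ whose inversion density at scale $n^\alpha$ tends to $p(\alpha)$ for every $\alpha\in(0,1)$. For instance, the limit can be decreasing when $\alpha$ is in the Cantor set and increasing for every other $\alpha$.
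\end{example}

\begin{example}
An example in~\cite{Bevan} assigns $\Xi^+$ or $\Xi^-$ to $n^\alpha$, for rational $\alpha$, according to the parity of the denominator. By Corollary~\ref{corCountable}, it is attainable with permutations of every length. No such sequence converges at all irrational powers too. Indeed, the limiting inversion density would have no point of continuity, so it would not be of Baire class one.
\end{example}

\subsection{Independence in two directions}

We now prescribe the densities of a permutation and of its inverse together. The first step is a simple case of the construction in Section~\ref{sectGluing}.

\begin{prop}\label{propRound}
Let $\sigma\in S_n$ and $b\in[n]$. There is $\sigma^{(b)}\in S_n$, mapping each $b$-block increasingly onto an interval, such that $\|\rho_f(\sigma^{(b)})-\rho_f(\sigma)\|=O(1/\log(2f/b))$ for all $f\in[b,n]$. We may take $\sigma^{(1)}=\sigma$.
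\end{prop}
\begin{proof}
Order the blocks by the values of $\sigma$ at independent uniform representatives. As in~\eqref{eqTransversal}, and by Proposition~\ref{propSample}(c), the expected density vector at scale $f$ is within $O(b/f)$ of $\rho_f(\sigma)$. Changing one representative changes each density by $O_k(b/n)$, so each variance is $O_k(b/n)$.

Let $d=\log(2n/b)$. By Proposition~\ref{propSample}(d), some $O(d^2)$ scales determine the density vectors on $[b,n]$ to within $O(1/d)$. The sum of the deviations from the mean at these scales has expectation $O(d^22^{-d/2})=O(1/d)$. So in some outcome the deviation is $O(1/d)$ throughout $[b,n]$.
\end{proof}

Bevan's box product exchanges the high and low digits of a position. The next construction allows more general exchanges.

\begin{prop}\label{propDigits}
Let $h\in\bbN$ with $M=\floor{n/2^h}\ge1$, and let $P,Q\subseteq\{0,\dots,h-1\}$ satisfy
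\begin{equation}\label{eqHall}
|P\cap[t,h)|+|Q\cap[t,h)|\le h-t\qquad\text{for }t=0,\dots,h-1.
\end{equation}
Given $\sigma,\tau\in S_n$ and $\gamma\in S_M$, there is $\varphi\in S_n$ with $\|\rho_n(\varphi)-\rho_M(\gamma)\|=O(1/M)$ and the following property. If $f,D\ge1$ and $P$ contains every non-negative integer within $D$ of $\log f$, then
\[
\|\rho_f(\varphi)-\rho_f(\sigma)\|=O(1/D+1/M).
\]
The same holds with $Q$, $\varphi^{-1}$ and $\tau$ in place of $P$, $\varphi$ and $\sigma$.
\end{prop}
\begin{proof}
Take complements in $\{0,\dots,h-1\}$. Let $p$ be the increasing bijection from $P$ to the largest $|P|$ elements of $Q^c$, and $q$ the increasing bijection from $Q$ to the largest $|Q|$ elements of $P^c$. By~\eqref{eqHall}, these exist and satisfy $p(s)\ge s$ and $q(s)\ge s$. A \emph{run} of $P$ or $Q$ is a maximal set of consecutive elements.

The permutation $\varphi$ fixes the points beyond $M2^h$, and maps the $i$th $2^h$-block to the $\gamma(i)$th for each $i\in[M]$. Number the positions in the first of these blocks by $x\in\{0,\dots,2^h-1\}$, and the values in the second by $y$ in the same way. Write $x_I$ for the binary digits of $x$ in the places $I$, where place $0$ is least significant. We match $x$ with $y$ when the following hold.
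\begin{enumerate}
\item[(1)] For each run $I=[s,s')$ of $P$, consider the $2^s$-blocks in the $2^{s'}$-block containing position $x$, ordered by $\sigma^{(2^s)}$. Then $y_{p(I)}$ is the binary expansion of the rank, counted from zero, of the one containing $x$.
\item[(2)] For each run $J=[s,s')$ of $Q$, the digits $x_{q(J)}$ are obtained in the same way from $y$ and $\tau^{(2^s)}$.
\item[(3)] The digits of $x$ in $P^c\setminus q(Q)$ agree, in order, with those of $y$ in $Q^c\setminus p(P)$.
\end{enumerate}
Given $x$, rules (1) and (3) determine the digits of $y$ outside $Q$. Once the digits of $y$ above a run $J$ are known, rule (2) is a bijection between $y_J$ and $x_{q(J)}$. So it determines the remaining digits of $y$, from the top down. Symmetrically, each $y$ is matched with exactly one $x$. Thus $\varphi$ is a permutation. Its global densities are as claimed, because $k$ random points lie in different complete $2^h$-blocks with probability $1-O_k(1/M)$.

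Suppose that $x,x'$ are matched with $y,y'$, and that the highest place in which $x$ and $x'$ differ belongs to a run $I$ of $P$. We claim that the highest place $t$ in which $y$ and $y'$ differ belongs to $p(I)$. By (1), they differ in $p(I)$ and agree in $p(I')$ for all higher runs $I'$. In particular, $t\ge p(\min I)$. Every element of $Q^c$ that is at least $p(\min I)$ belongs to $p(I)$ or to one of these sets $p(I')$. So if the claim fails, then $t$ lies in a run $J$ of $Q$. As $p(\min I)\notin J$, we have $\min J>p(\min I)\ge\min I$. Hence $q(J)$ lies above $\min I$ and, being disjoint from $I$, lies above $I$. So $x_{q(J)}=x'_{q(J)}$. Since $y$ and $y'$ agree above $J$, rule (2) gives $y_J=y'_J$, a contradiction.

Write $I=[s,s')$. By the claim and (1), $\varphi$ and $\sigma^{(2^s)}$ have the same pattern on any subset of $[M2^h]$ that lies in one $2^{s'}$-block and has its elements in different $2^s$-blocks. For $f$ and $D$ as in the statement, take the run containing $\floor{\log f}$. Then $s'>\log f+D$, and either $s=0$ or $s<\log f-D+1$. The required bound follows from Propositions~\ref{propSample} and~\ref{propRound}; when $s=0$, the elements are automatically in different $2^s$-blocks and $\sigma^{(1)}=\sigma$. The argument for $\varphi^{-1}$ is symmetric.
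\end{proof}

Below, $|\cdot|$ denotes Lebesgue measure when applied to subsets of $(0,1)$.

\begin{thm}\label{thm2D}
For open sets $A,B\subseteq(0,1)$, the following are equivalent.
\begin{enumerate}
\item[(a)] For all $t\in[0,1)$, we have $|A\cap(t,1)|+|B\cap(t,1)|\le1-t$.
\item[(b)] Given any sequences $\sigma_n,\tau_n\in S_n$, any permuton $\Gamma$ and any countable set $\FF$ of scaling functions, there are $\varphi_n\in S_n$ converging globally to $\Gamma$ such that
\begin{align*}
\rho_{f(n)}(\varphi_n)-\rho_{f(n)}(\sigma_n)&\to0&&\text{for all }f\in\{1\}\cup\FF\cup\{sn^\alpha:s>0,\ \alpha\in A\},\\
\rho_{f(n)}(\varphi_n^{-1})-\rho_{f(n)}(\tau_n)&\to0&&\text{for all }f\in\{1\}\cup\FF\cup\{sn^\beta:s>0,\ \beta\in B\}.
\end{align*}
\item[(c)] Along some infinite set of lengths, there are $\varphi_n\in S_n$ converging to $\Xi^+$ at scale $n^\alpha$ for all $\alpha\in A$, whose inverses converge to $\Xi^-$ at scale $n^\beta$ for all $\beta\in B$.
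\end{enumerate}
\end{thm}
\begin{proof}
Clearly (b) implies (c).

\medskip\noindent\textbf{(a) implies (b).}
Let $A_1\subseteq A_2\subseteq\cdots\subseteq A$ be finite unions of closed intervals whose interiors cover $A$, and choose $B_1,B_2,\dots$ likewise. Fix $D\in\bbN$. If $A_D$ is nonempty, then $A$ contains an interval above $\max A_D$, and similarly for $B$. So, by (a), the continuous function
\[
\big(|A_D\cap(u,1)|+|B_D\cap(u,1)|\big)\big/(1-u)
\]
is less than $1$ on $[0,1)$. It vanishes near $1$, so it is at most $1-\eta$ for some $\eta>0$.

Let $h=\floor{\log n}-D$, so that $M=\floor{n/2^h}\ge2^D$. Take as \emph{targets} the number $1$, the values at $n$ of the first $D$ members of $\FF$, and the numbers $n^\alpha$ with $\alpha\in A_D$. Let $P$ be the set of non-negative integers within $D$ of the logarithm of a target. Define $Q$ similarly, using $B_D$. The left side of~\eqref{eqHall} is at most $(1-\eta)(h-t)+C_D$, where $C_D$ does not depend on $n$ or $t$. Moreover, $h-\max(P\cup Q)\to\infty$ with $n$. So~\eqref{eqHall} holds for all large $n$.

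Apply Proposition~\ref{propDigits}, taking $\gamma$ to be the term of length $M$ in a fixed sequence converging to $\Gamma$. For all large $n$, the error is $O(1/D)$, uniformly over the targets. Letting $D$ grow slowly with $n$ proves (b), since $sn^\alpha=n^{\alpha+o(1)}$ is eventually a target when $\alpha\in A$.

\medskip\noindent\textbf{(c) implies (a).}
We use an entropy form of the principle behind the Erd\H os--Szekeres theorem~\cite{ES}: an increasing and a decreasing sequence share at most one point. By continuity, it is enough to treat a fixed $t\in(0,1)$. Let $s_0=\ceil{t\log n}$.

For an integer $s\ge0$, put $b=2^{s+1}$. Call a position \emph{well placed at level $s$} if its $b$-block is complete, and it either lies in the left half and carries one of the $b/2$ smallest values of $\varphi_n$ on the block, or lies in the right half and carries one of the $b/2$ largest. Let $e_s$ be the proportion of positions that are not well placed. A complete block with $2m$ such positions has $m$ in each half, and contains at least $m^2$ inversions. If $b\le f<2b$, there are at most $2nb\,\rho_f(21,\varphi_n)$ inversions within blocks. So the Cauchy--Schwarz inequality gives
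\begin{equation}\label{eqMisplaced}
e_s\le b/n+3\sqrt{\rho_f(21,\varphi_n)} .
\end{equation}

The \emph{symbol} of a position at level $s$ is $*$ if it is well placed and $e_s\le1/100$. Otherwise, the symbol records which half of its $b$-block contains it. The symbol of a uniformly random position has entropy at most $1$, and this entropy tends to zero with $e_s$. The \emph{code} of a position is the list of its symbols at the levels $s_0\le s<\log n$. For $\alpha\in A$ and $s=\floor{\alpha\log n}-1$, we have $e_s\to0$ by~\eqref{eqMisplaced}. By subadditivity and bounded convergence, the code of a random position has entropy at most
\[
\big(1-t-|A\cap(t,1)|+o(1)\big)\log n .
\]
Two positions in different $2^{s_0}$-blocks lie in opposite halves of one block at one of these levels. If their codes agree, then both have the symbol $*$ there, so they form the pattern $12$.

Apply the same construction to $\varphi_n^{-1}$, exchanging ``smallest'' and ``largest''. This gives a second code, defined on values, with entropy at most $(1-t-|B\cap(t,1)|+o(1))\log n$. Two points whose values have the same second code and lie in different $2^{s_0}$-blocks form the pattern $21$.

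So two points of $\varphi_n$ that agree in both codes have their positions in the same $2^{s_0}$-block or their values in the same $2^{s_0}$-block. At most $2^{s_0+1}$ points can therefore share both codes, and the two codes of a random point have joint entropy at least $\log n-s_0-1$. Dividing by $\log n$ and letting $n\to\infty$ gives
\[
1-t\le2(1-t)-|A\cap(t,1)|-|B\cap(t,1)| ,
\]
which is (a).
\end{proof}

With $A=B=\varnothing$, Theorem~\ref{thm2D} and Corollaries~\ref{corEnds} and~\ref{corCountable} recover the two-directional theorem of~\cite{Bevan}, with permutations of every length. For $A=(0,a)$ and $B=(0,b)$, condition (a) reduces to $a+b\le1$. Thus the two directions are independent at all powers of $n$ below $\sqrt n$, and on no longer initial range of exponents.

\end{document}
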